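\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TS}{(x_{\mathrm{TS}},y_{\mathrm{TS}})}
\newcommand{\MB}{(x_{\mathrm{MB}},y_{\mathrm{MB}})}
\newcommand{\IL}{(x_{\mathrm{IL}},y_{\mathrm{IL}})}

\title{On a Short Proof of Tightness for the Tsaknakis--Spirakis Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tsaknakis--Spirakis (TS) algorithm computes approximate Nash equilibria of bimatrix games with ratio $b\approx0.3393$. Chen, Deng, Huang, Li, and Li proved that this ratio is tight, even if the algorithm may mix its stationary and dual strategies in the best possible way. This article gives a short, self-contained proof of their theorem. The main step is one identity: on a $3\times3$ game, the average of the two players' regrets with weights $b$ and $1-b$ equals $b$ plus a visibly nonnegative term. No minimax theorem, convexity analysis, or numerical estimate is needed. The game is a small modification of theirs. It has the further property that its dual solution is unique, so the bound does not depend on tie-breaking.
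\end{abstract}

\section{Introduction}\label{sec:intro}

Every finite game has a Nash equilibrium~\cite{Nash}, but finding one is PPAD-complete, already for two players~\cite{DGP,CDT}. This has directed attention to the smallest $\epsilon$ for which an $\epsilon$-approximate equilibrium of a bimatrix game can be found in polynomial time.

Kontogiannis et al.~\cite{KPS} obtained $\epsilon=3/4$. Daskalakis et al.~\cite{DMP1,DMP2} lowered the ratio to $1/2$ and then to about $0.38$, and Bosse et al.~\cite{BBM} reached about $0.36$. Tsaknakis and Spirakis~\cite{TS} achieved $b+\delta$ for every $\delta>0$, where $b\approx0.3393$. Their algorithm descends on the maximum regret until it is nearly stationary. It then mixes the current strategies with two others supplied by a dual linear program. The possible mixtures form a square $\Lambda$.

Chen, Deng, Huang, Li, and Li~\cite[Theorem~1]{CDHLL} showed that the constant $b$ cannot be improved, whichever point of $\Lambda$ is chosen. Their proof draws on four propositions and six lemmas. These cover a minimax criterion for stationarity, the shape of the regrets on $\Lambda$, the equality cases of the TS upper bound, and a numerical description of $b$. To treat the interior of $\Lambda$, they then solve for the curve on which the two regrets agree and bound a rational function along it. The same preparation also gives them a characterization of tight instances, which we do not pursue.

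In this work, we prove their theorem directly from the definitions. The proof has three ingredients.
\begin{enumerate}
\item The extremal parameters are $\sqrt b$ and $\sqrt{1-b}$. Their optimality is one application of the Cauchy--Schwarz inequality.
\item The maximum regret lies above a polynomial that touches it at the chosen point and has zero derivative there. Hence the point is stationary.
\item With coordinates $\alpha,\beta\in[0,1]$ on $\Lambda$, the regrets satisfy
\[b\,f_R+(1-b)\,f_C=b+(1-2b)\,\alpha(1-\beta).\]
This gives the lower bound on the boundary and the interior at once.
\end{enumerate}

The framework, the constant $b$, and the linearization behind the second ingredient come from~\cite{TS}. The theorem and the design of the game come from~\cite{CDHLL}. We only remove an inessential shift from their matrices and set one entry of each to zero. Our contribution is the short verification, chiefly the identity above, together with the uniqueness of the dual solution that the two zeros bring.

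\textbf{Related Work.} Deligkas, Fasoulakis, and Markakis~\cite{DFM} reached $1/3+\delta$ by using strategies outside $\Lambda$, and Li and Li~\cite{LL} recently obtained about $0.30954+\delta$. Deng, Li, and Li~\cite{DLL} automated the upper-bound analysis of such algorithms, and verified a further tight instance using the stationarity criterion of~\cite{CDHLL}. We know of no earlier proof of the theorem other than that of Chen et al.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:algo} describes the algorithm and its adjustment methods. Section~\ref{sec:tight} contains the whole proof. Section~\ref{sec:disc} closes with two problems.

\section{Definitions and Notations}\label{sec:prelim}

A game is a pair of matrices $R,C\in[0,1]^{m\times n}$. The row player picks a probability vector $x\in\Delta_m$ and the column player picks $y\in\Delta_n$. We write $e_i$ for the $i$th pure strategy and $\max(u)$ for the largest entry of a vector $u$. The \emph{regrets} are
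\[
f_R(x,y):=\max(Ry)-x^TRy,\qquad f_C(x,y):=\max(C^Tx)-x^TCy,
\]
and $f:=\max\{f_R,f_C\}$. A pair $(x,y)$ is an \emph{$\epsilon$-approximate Nash equilibrium} when $f(x,y)\le\epsilon$. The sets of pure best responses, that is, the indices of the largest entries of $Ry$ and of $C^Tx$, are denoted by $S_R(y)$ and $S_C(x)$.

The TS constant is
\begin{equation}\label{eq:b}
b:=\max_{s,t\in(0,1]}\ \min\left\{\frac{st}{s+t},\ \frac{1-s}{1+t-s}\right\}.
\end{equation}
Allowing $s=0$ or $t=0$, as in~\cite{CDHLL}, changes nothing, since the minimum is then $0$ wherever it is defined.

\section{Algorithms}\label{sec:algo}

This section only recalls definitions, in the form used in~\cite{CDHLL}.

\begin{definition}
A pair $(x^*,y^*)$ is a \emph{stationary point} if, for every $(x',y')\in\Delta_m\times\Delta_n$,
\[
\lim_{\theta\to0+}\frac{f\bigl(x^*+\theta(x'-x^*),\,y^*+\theta(y'-y^*)\bigr)-f(x^*,y^*)}{\theta}\ \ge\ 0.
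\]
\end{definition}
The limit exists because $f$ is a maximum of finitely many polynomials.

Fix $(x^*,y^*)$. Call $(\rho,w,z)\in[0,1]\times\Delta_m\times\Delta_n$ \emph{admissible} if $w$ is supported on $S_R(y^*)$ and $z$ on $S_C(x^*)$. For such a triple, put
\begin{align*}
T_{\rho,w,z}(x,y):={}&\rho\,\bigl(w^TRy-x^{*T}Ry-x^TRy^*+x^{*T}Ry^*\bigr)\\
&+(1-\rho)\bigl(x^TCz-x^{*T}Cy-x^TCy^*+x^{*T}Cy^*\bigr).
\end{align*}

\begin{definition}
Let $V:=\min_{x,y}\max_{\rho,w,z}T_{\rho,w,z}(x,y)$, the maximum being over admissible triples. An admissible triple is a \emph{dual solution} at $(x^*,y^*)$ if $\min_{x,y}T_{\rho,w,z}(x,y)=V$.
\end{definition}

The descent with precision $\delta$ stops at $(x^*,y^*)$ when the two regrets are equal there and $V\ge f(x^*,y^*)-\delta$. The algorithm then computes a dual solution $(\rho^*,w^*,z^*)$. Write
\[
x_\alpha:=\alpha w^*+(1-\alpha)x^*,\qquad y_\beta:=\beta z^*+(1-\beta)y^*,\qquad
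\Lambda:=\{(x_\alpha,y_\beta):\alpha,\beta\in[0,1]\}.
\]
The output is the better of $(x^*,y^*)$ and an adjusted point of $\Lambda$. Three adjustments are considered; the first is from~\cite{TS} and the other two are from~\cite{CDHLL}.

\medskip\noindent\textbf{Method 1. The original adjustment.} Let
\[
\bar\lambda:=\min_{j\in S_C(x^*)}(w^*-x^*)^TRe_j,\qquad
\bar\mu:=\min_{i\in S_R(y^*)}e_i^TC(z^*-y^*),\qquad
p:=\frac1{1+|\bar\lambda-\bar\mu|}.
\]
Then $\TS$ is $(x_p,z^*)$ if $\bar\lambda\ge\bar\mu$, and $(w^*,y_p)$ otherwise.

\medskip\noindent\textbf{Method 2. The minimum on a side.} If $f_C(w^*,z^*)\ge f_R(w^*,z^*)$, then $\MB$ minimizes $f$ over the points $(x_\alpha,z^*)$. Otherwise it minimizes $f$ over the points $(w^*,y_\beta)$.

\medskip\noindent\textbf{Method 3. The intersection of linear bounds.} If $f_C(w^*,z^*)\ge f_R(w^*,z^*)$, then $\IL:=(x_p,z^*)$ with
\[
p:=\frac{f_R(x^*,z^*)}{f_R(x^*,z^*)+f_C(w^*,z^*)-f_R(w^*,z^*)},
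\]
where $p:=0$ if the denominator vanishes. Otherwise the roles of the players are exchanged.

\section{A Tight Instance with a Unique Dual Solution}\label{sec:tight}

Let $\lambda$ and $\mu$ be the constants of Lemma~\ref{lem:b} below. Our game and strategies are
\begin{equation}\label{eq:game}
R=\begin{pmatrix}0&0&0\\ b&0&1\\ b&\lambda&\lambda\end{pmatrix},\qquad
C=\begin{pmatrix}0&b&b\\ 0&0&\mu\\ 0&1&\mu\end{pmatrix},\qquad
\begin{aligned}x^*&=y^*=e_1,\\ w^*&=z^*=e_3,\\ \rho^*&=b/\lambda.\end{aligned}
\end{equation}

\begin{theorem}[Tightness on the whole square]\label{thm:main}
In game~\eqref{eq:game}, the pair $(x^*,y^*)$ is a stationary point with dual solution $(\rho^*,w^*,z^*)$, and for all $\alpha,\beta\in[0,1]$,
\[
b=f(x^*,y^*)=f\TS=f\MB=f\IL\le f(x_\alpha,y_\beta).
\]
Moreover, there is no other dual solution at $(x^*,y^*)$.
\end{theorem}

This contains Theorem~1 of~\cite{CDHLL}. We first determine the constants. The maximization in~\eqref{eq:b} was solved in~\cite{TS}; we include a short argument so that nothing has to be quoted.

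\begin{lemma}\label{lem:b}
We have $0<b<1/2$, and there are $0<\mu<\lambda<1$ such that
\begin{equation}\label{eq:rel}
\frac b\lambda+\frac b\mu=1,\qquad b\lambda+(1-b)\mu=1-b.
\end{equation}
\end{lemma}

\begin{proof}
As $(\lambda,\mu)$ moves along the unit circle from $(1,0)$ to $(1/\sqrt2,1/\sqrt2)$, the quantity $\mu(\lambda+\mu)-\lambda$ changes sign. So there are $0<\mu<\lambda<1$ with
\[\lambda^2+\mu^2=1,\qquad \mu(\lambda+\mu)=\lambda.\]
Put $c:=\mu^2$, so that $1-c=\lambda^2$ and $0<c<1/2$. Then
\[
\frac c\lambda+\frac c\mu=\frac{\mu(\lambda+\mu)}{\lambda}=1,\qquad
c\lambda+(1-c)\mu=\lambda\mu(\lambda+\mu)=1-c.
\]
It remains to show that $b=c$. The last two equations say that both fractions in~\eqref{eq:b} equal $c$ at $(s,t)=(\mu,\lambda)$. If both exceeded $c$ at some $(s,t)$, we would have $1/t+1/s<1/c$ and $ct+(1-c)s<1-c$. Cauchy--Schwarz would then give the contradiction
\[
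(\mu+\lambda)^2\le(\mu^2t+\lambda^2s)\Bigl(\frac1t+\frac1s\Bigr)<\frac{\lambda^2}{\mu^2}=(\mu+\lambda)^2.\qedhere
\]
\end{proof}

Numerically, $b\approx0.33933$, $\lambda=\sqrt{1-b}\approx0.8128$, and $\mu=\sqrt b\approx0.5825$. These decimals play no part in the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode

\smallskip\noindent\textit{Step 1. The stationary point and its dual solution.}
We have $Ry^*=C^Tx^*=(0,b,b)^T$. Thus both regrets equal $b$ at $(x^*,y^*)$, and $S_R(y^*)=S_C(x^*)=\{2,3\}$. The first row of $R$ and the first column of $C$ vanish, so every admissible triple satisfies
\begin{align}
T_{\rho,w,z}(x,y)&=\rho\bigl(w^TRy-b(x_2+x_3)\bigr)+(1-\rho)\bigl(x^TCz-b(y_2+y_3)\bigr)\notag\\
&=b+\sum_{j=2,3}\bigl(\rho\,(R^Tw)_j-b\bigr)y_j+\sum_{i=2,3}\bigl((1-\rho)(Cz)_i-b\bigr)x_i.\label{eq:T}
\end{align}
Here $x_i$ and $y_j$ denote coordinates, and the second line uses $(R^Tw)_1=(Cz)_1=b$. By~\eqref{eq:rel}, $\rho^*\lambda=(1-\rho^*)\mu=b$. Hence all four coefficients vanish for $(\rho^*,w^*,z^*)$, and $T_{\rho^*,w^*,z^*}\equiv b$. Since also $T_{\rho,w,z}(x^*,y^*)=b$ for every admissible triple, we get $V=b$, and $(\rho^*,w^*,z^*)$ is a dual solution.

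Now consider the polynomial
\[g(x,y):=\rho^*(w^*-x)^TRy+(1-\rho^*)\,x^TC(z^*-y).\]
We have $g\le\rho^*f_R+(1-\rho^*)f_C\le f$, with equality at $(x^*,y^*)$. The first-order Taylor polynomial of $g$ at $(x^*,y^*)$ is $T_{\rho^*,w^*,z^*}$, which is constant on $\Delta_3\times\Delta_3$. So in every feasible direction the derivative of $g$ is zero, and that of $f$ is nonnegative. Therefore $(x^*,y^*)$ is stationary.

\smallskip\noindent\textit{Step 2. The lower bound on $\Lambda$.}
Row $2$ is a best response to every $y_\beta=(1-\beta,0,\beta)^T$, and column $2$ is a best response to every $x_\alpha=(1-\alpha,0,\alpha)^T$. Hence, at $(x_\alpha,y_\beta)$,
\begin{equation}\label{eq:regrets}
\begin{aligned}
f_R&=b(1-\alpha)(1-\beta)+\beta(1-\lambda\alpha),\\
f_C&=b(1-\alpha)(1-\beta)+\alpha(1-\mu\beta).
\end{aligned}
\end{equation}
Average these with weights $b$ and $1-b$, and use $b\lambda+(1-b)\mu=1-b$:
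\begin{equation}\label{eq:key}
\begin{aligned}
f\ \ge\ b\,f_R+(1-b)f_C&=b(1-\alpha)(1-\beta)+b\beta+(1-b)\alpha-(1-b)\alpha\beta\\
&=b+(1-2b)\,\alpha(1-\beta)\ \ge\ b.
\end{aligned}
\end{equation}

\smallskip\noindent\textit{Step 3. The three methods.}
On the side $\beta=1$, the regrets are $f_R=1-\lambda\alpha$ and $f_C=(1-\mu)\alpha$. The first strictly decreases and the second strictly increases. They meet at $p=1/(1+\lambda-\mu)\in(0,1)$, where their common value is $b$ by~\eqref{eq:key}. Since $f_C(w^*,z^*)=1-\mu>1-\lambda=f_R(w^*,z^*)$, Method~2 returns $(x_p,z^*)$. So does Method~3, because $f_R(x^*,z^*)=1$. So does Method~1, because $\bar\lambda=\lambda>\mu=\bar\mu$.

\smallskip\noindent\textit{Step 4. Uniqueness.}
If $(\rho,w,z)$ is a dual solution, then $T_{\rho,w,z}\ge b$, so the coefficients of $y_2$ and $x_2$ in~\eqref{eq:T} are nonnegative. This means
\[\rho\,w_3\ge b/\lambda,\qquad (1-\rho)\,z_3\ge b/\mu.\]
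The right-hand sides add up to $1$, which forces $w_3=z_3=1$ and $\rho=b/\lambda$.
\end{proof}

Since $V=f_R(x^*,y^*)=f_C(x^*,y^*)$, a descent started at $(x^*,y^*)$ stops at once. This gives the following consequence.

\begin{corollary}
Run the TS algorithm on game~\eqref{eq:game} from $(e_1,e_1)$, with any precision and any rule for choosing a dual solution. Its output has regret exactly $b$, and no other adjustment within $\Lambda$ does better.
\end{corollary}

\begin{remark}
The weights in~\eqref{eq:key} can be read off the corners of $\Lambda$. The values of $(f_R,f_C)$ there are $(b,b)$, $(1,0)$, $(1-\lambda,1-\mu)$, and $(0,1)$. By~\eqref{eq:rel}, the first three lie on the line $bu+(1-b)v=b$. The fourth lies above it because $b<1/2$. By~\eqref{eq:regrets}, every other value on $\Lambda$ is a convex combination of these four.
\end{remark}

\begin{remark}
Apart from a shift that leaves the regrets and $T$ unchanged, the game of~\cite{CDHLL} is~\eqref{eq:game} with $R_{22}=C_{22}=1$. Steps~1--3 apply to it word for word, so they are also a complete proof for the original instance. Step~4 does not apply. In that game,~\eqref{eq:T} shows that $(1/2,e_2,e_2)$ is a dual solution too, and with this choice the algorithm returns the exact equilibrium $(e_2,e_2)$.
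\end{remark}

\section{Discussion}\label{sec:disc}

The proof suggests two problems.

\begin{enumerate}
\item Give an equally short proof, for some game, that the descent ends with ratio $b$ from an open set of initial points.
\end{enumerate}
Theorem~\ref{thm:main} removes the dependence on the dual solution but, like the original theorem, concerns one stationary point. The experiments of~\cite{CDHLL} indicate that some small tight instances are stable under perturbation.

\begin{enumerate}\setcounter{enumi}{1}
\item Find certificates like~\eqref{eq:key} for algorithms that mix more strategies, such as that of~\cite{LL}.
\end{enumerate}
Suppose each player has a single best response to all of the opponent's candidate strategies. Then any fixed average of the two regrets is affine in each player's mixing coefficients, so a lower bound on it needs to be checked only at pairs of candidates. It would be useful to know when this finite check gives the exact worst-case ratio.

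\end{document}
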